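\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\DD}{\mathbb D}
\newcommand{\TT}{\mathbb T}
\newcommand{\cD}{\overline{\mathbb D}}
\newcommand{\D}{\mathscr D}
\newcommand{\Th}{\Theta}
\newcommand{\ra}{\rightarrow}
\newcommand{\eps}{\varepsilon}
\newcommand{\Apq}{[\mu,\Theta]_{A_{p,q}}}
\newcommand{\Bpq}{[\mu,\Theta]_{B_{p,q}}}

\begin{document}

\title[An embedding theorem for model spaces]{An off-diagonal embedding theorem for model spaces and its applications}
\author{Claude}
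\date{Autonomous unpublished manuscript}

\subjclass[2020]{30J05, 30H10, 46E22, 42B25}
\keywords{Model spaces, Carleson measures, reproducing kernel thesis, de Branges--Rovnyak spaces, two weight inequalities}

\begin{abstract}
Cohn's problem asks which measures $\mu$ embed a model space $K^p_\Theta$ in a Lebesgue space. Using a method from the two weight theory of Riesz potentials, we solve it for embeddings in $L^q(\mu)$ and $L^{q,\infty}(\mu)$, for every inner function $\Theta$ and all $1<p<q<\infty$. Each embedding is characterized by a single explicit condition. It follows that in this range the reproducing kernel thesis holds for all $\Theta$ exactly when $p=2$.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns Carleson embeddings of the model spaces
\[ K^p_\Th=H^p\cap\Th\,\overline{H^p_0},\qquad 1<p<\infty, \]
where $\Th$ is a non-constant inner function in the unit disk $\DD$, $H^p_0=zH^p$, and the intersection is taken on the circle $\TT$. These are the proper, non-zero closed subspaces of $H^p$ that are invariant under the backward shift. We begin by recalling the embedding problem and what is known about it.

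Let $m$ be normalized arc length. For an arc $I\subseteq\TT$ with center $\zeta_I$, put
\[ |I|=m(I),\quad S(I)=\{r\zeta:\zeta\in I,\ 1-|I|\le r\le1\},\quad a_I=(1-|I|)\zeta_I. \]
Carleson~\cite{Car} for $p=q$, and Duren~\cite{Dur} for $p<q$, proved that $H^p\subset L^q(\mu)$ if and only if $\mu(S(I))\le C|I|^{q/p}$ for all arcs $I$. In 1982 Cohn~\cite{Cohn} raised the corresponding problem for model spaces, which can be stated as follows: describe the measures $\mu$ on $\cD$ such that
\begin{equation}\label{eqn:embed}
\|f\|_{L^q(\mu)}\le C\|f\|_p,\qquad f\in K^p_\Th .
\end{equation}

Most of the work on \eqref{eqn:embed} deals with $p=q$. Cohn treated one-component inner functions, those for which some level set $\{|\Th|<\eps\}$, $0<\eps<1$, is connected. Volberg and Treil~\cite{VT} showed that it is always enough to impose Carleson's condition on the boxes that meet a level set. Aleksandrov~\cite{Al99} proved that their condition is necessary only in the one-component case. Baranov~\cite{Bar} found weaker sufficient conditions, and Dyakonov~\cite{Dya} studied embeddings for smooth inner functions.

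For arbitrary $\Th$ the problem is tied to two weight inequalities for singular integrals. Through this connection Nazarov and Volberg~\cite{NV} showed that when $p=q=2$ it is not enough to test \eqref{eqn:embed} on reproducing kernels. Lacey, Sawyer, Shen, Uriarte-Tuero and Wick~\cite{LSSUW} then characterized this case by testing conditions for a Cauchy transform. Both papers use Clark's unitary map from $K^2_\Th$ onto an $L^2$ space, which is in general not an isomorphism for other values of $p$. To our knowledge no characterization valid for all $\Th$ has been given for any other pair $1<p,q<\infty$.

\bigskip

We solve the problem when $1<p<q<\infty$. For $a\in\DD$, denote the reproducing kernels of $H^2$ and $K^2_\Th$ by
\[ c_a(z)=\frac1{1-\bar az},\qquad k_a(z)=\frac{1-\overline{\Th(a)}\Th(z)}{1-\bar az}. \]
Given a finite Borel measure $\mu$ on $\cD$, define
\begin{gather*}
\Bpq=\sup_I\ \mu(S(I))^{1/q}\,\|k_{a_I}\|_{p'},\\
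\Apq=\sup_{a\in\DD}\ (1-|a|)\,\|c_a\|_{L^q(\mu)}\|k_a\|_{p'} .
\end{gather*}
The second constant is the first with a tail added, and $\Bpq\lesssim\Apq$. The inner function enters only through
\[ \|k_a\|_{p'}=\left(\int_\TT\Big|\frac{\Th(\zeta)-\Th(a)}{\zeta-a}\Big|^{p'}dm(\zeta)\right)^{1/p'}, \]
which is comparable to the norm of evaluation at $a$ on $K^p_\Th$.

Let $J$ denote the embedding map. On $\TT$, functions are defined by their radial limits. We set the norm of $J$ equal to $\infty$ unless every $f\in K^p_\Th$ has a radial limit at $\mu$-almost every point of $\TT$.

\begin{theorem}\label{thm:main}
Let $1<p<q<\infty$, let $\Th$ be a non-constant inner function, and let $\mu$ be a finite Borel measure on $\cD$. Then
\[ \|J\|_{K^p_\Th\ra L^{q,\infty}(\mu)}\simeq\Bpq \]
and
\[ \|J\|_{K^p_\Th\ra L^{q}(\mu)}\simeq\Apq . \]
The implicit constants depend only on $p$ and $q$.
\end{theorem}

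If we formally put $\Th=0$, both conditions reduce to Duren's. In general the two constants are not comparable. For instance, if $\Th$ is the Blaschke factor with zero $w$, then $K^p_\Th$ is spanned by $c_w$, and the theorem compares them with the weak and strong norms of $c_w/\|c_w\|_p$.

The idea of the proof comes from the fractional Muckenhoupt--Wheeden theorem of Cruz-Uribe and Moen~\cite{CM}. They replace a Riesz potential by dyadic potentials. Since $p<q$, a theorem of Lacey, Sawyer and Uriarte-Tuero~\cite{LSU} lets them test only the outer part, the sum over the ancestors of one cube. That sum is a geometric series and so is controlled by a single term. (Tail conditions for $p<q$ go back to Gabidzashvili and Kokilashvili~\cite{GK} and Sawyer and Wheeden~\cite{SW}.) We apply this scheme to the positive kernel $|\Th(\zeta)-\Th(z)|/|\zeta-z|$. Because of the numerator, the theorem in~\cite{LSU} does not apply, and we prove a substitute using the halving argument of Christ and Kiselev~\cite{CK}. We then use the analyticity of $\Th$, and the inequality $p<q$ a second time, to reduce the resulting tests to one.

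We do not solve the problem for $q\le p$ or for $p\le1$. The strong type half of Theorem~\ref{thm:main} is false when $p=q$ (Example~\ref{ex:diag}), and we expect the same of the other half.

\begin{conjecture}
For each $1<p<\infty$ there exist $\Th$ and $\mu$ such that $[\mu,\Th]_{B_{p,p}}<\infty$ but $K^p_\Th$ does not embed in $L^{p,\infty}(\mu)$.
\end{conjecture}

Sections~\ref{sec:kernels} and~\ref{sec:apps} contain the statements of our applications and examples. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}, and the remaining proofs are in Sections~\ref{sec:kernel-proofs} and~\ref{sec:app-proofs}.

We write $\|\cdot\|_p$ for the norm of $L^p(m)$. Constants implicit in $\lesssim$ and $\simeq$ depend only on the exponents. Arcs are half-open, and $\TT$ counts as an arc, with $S(\TT)=\cD$ and $a_\TT=0$. For $t\in\{0,1/3\}$, the dyadic grid $\D^t$ consists of the arcs
\[ \{e^{2\pi is}:t+j2^{-n}\le s<t+(j+1)2^{-n}\},\qquad n\ge0,\quad 0\le j<2^n . \]

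\section{The reproducing kernel thesis}\label{sec:kernels}

The reproducing kernel thesis is the assertion that \eqref{eqn:embed} holds as soon as it holds for the functions $k_a$. As noted above, it is false for $p=q=2$. It becomes true for every larger $q$.

\begin{theorem}\label{thm:rkt}
Let $2<q<\infty$, let $\Th$ and $\mu$ be as in Theorem~\ref{thm:main}, and suppose that $\Th$ has radial limits $\mu$-a.e.\ on $\TT$. Then
\[ \|J\|_{K^2_\Th\ra L^q(\mu)}\simeq\sup_{a\in\DD}\frac{\|k_a\|_{L^q(\mu)}}{\|k_a\|_2}. \]
\end{theorem}

Since $\|k_a\|_2^2=(1-|\Th(a)|^2)/(1-|a|^2)$, our conditions are especially simple when $p=2$. For example, $K^2_\Th$ embeds in $L^{q,\infty}(\mu)$, $q>2$, if and only if
\[ \mu(S(I))\le C\left(\frac{|I|}{1-|\Th(a_I)|}\right)^{q/2}\quad\text{for all arcs }I. \]

The constants in Theorem~\ref{thm:main} do not depend on $\Th$, so we can pass to limits of inner functions. Let $b\in H^\infty$ satisfy $|b|<1$ in $\DD$. The de Branges--Rovnyak space $\mathcal H(b)$ is the Hilbert space with reproducing kernel $k^b_a=(1-\overline{b(a)}b)c_a$. Embeddings of $\mathcal H(b)$ in $L^2(\mu)$ were studied by Baranov, Fricain and Mashreghi~\cite{BFM}.

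\begin{theorem}\label{thm:Hb}
Let $2<q<\infty$, let $b$ be as above, and let $\mu$ be a finite Borel measure on $\DD$. Then
\[ \|J\|_{\mathcal H(b)\ra L^q(\mu)}\simeq\sup_{a\in\DD}\frac{\|k^b_a\|_{L^q(\mu)}}{k^b_a(a)^{1/2}}
\simeq\sup_{a\in\DD}\,(1-|a|)\|c_a\|_{L^q(\mu)}\,k^b_a(a)^{1/2}. \]
\end{theorem}

The exponent $2$ is the only one for which the thesis holds in general.

\begin{example}\label{ex:rkt}
Let $1<p,q<\infty$ and $p\ne2$. There are a Blaschke product $\Th$ and a finite measure $\mu$ on $\DD$ such that
\[ \sup_{w\in\DD}\frac{\|k_w\|_{L^q(\mu)}}{\|k_w\|_p}<\infty, \]
but $K^p_\Th$ does not embed in $L^{q,\infty}(\mu)$.
\end{example}

\section{Maximal operators, compactness and the diagonal}\label{sec:apps}

Our proof shows that off the diagonal the embedding does not depend on cancellation. Define
\begin{align*}
T_\Th f(z)&=\int_\TT\frac{|\Th(\zeta)-\Th(z)|}{|\zeta-z|}\,|f(\zeta)|\,dm(\zeta),\\
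M_\Th f(z)&=\sup_{I}\frac{\chi_{S(I)}(z)}{|I|}\int_I|\Th(\zeta)-\Th(z)|\,|f(\zeta)|\,dm(\zeta),\\
M^*_\Th g(\zeta)&=\sup_{I}\frac{\chi_I(\zeta)}{|I|}\int_{S(I)}|\Th(\zeta)-\Th(z)|\,|g(z)|\,d\mu(z),
\end{align*}
where the suprema are over $I\in\D^0\cup\D^{1/3}$. The next result is the counterpart for model spaces of the strong type equivalence in~\cite[Theorem~1.1]{CM}.

\begin{theorem}\label{thm:MW}
In the setting of Theorem~\ref{thm:main}, suppose that $\Th$ has radial limits $\mu$-a.e.\ on $\TT$. Then
\begin{align*}
\|J\|_{K^p_\Th\ra L^q(\mu)}&\simeq\|T_\Th\|_{L^p(m)\ra L^q(\mu)}\\
&\simeq\|M_\Th\|_{L^p(m)\ra L^q(\mu)}+\|M^*_\Th\|_{L^{q'}(\mu)\ra L^{p'}(m)}.
\end{align*}
\end{theorem}

For measures on the open disk we can also describe the compact embeddings.

\begin{theorem}\label{thm:compact}
In the setting of Theorem~\ref{thm:main}, suppose that $\mu(\TT)=0$. Then $J:K^p_\Th\ra L^q(\mu)$ is compact if and only if
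\[ \lim_{|a|\ra1}(1-|a|)\|c_a\|_{L^q(\mu)}\|k_a\|_{p'}=0 . \]
\end{theorem}

Composition operators on $K^2_\Th$ were studied by Lyubarskii and Malinnikova~\cite{LM}. For $p<q$ we get a criterion for all weighted composition operators. Taking $\varphi(z)=z$ describes the multipliers from $K^p_\Th$ to $H^q$.

\begin{corollary}\label{cor:comp}
Let $1<p<q<\infty$, let $\psi$ and $\varphi$ be analytic in $\DD$ with $|\varphi|<1$, and let $Wf=\psi\cdot(f\circ\varphi)$. For every non-constant inner function $\Th$,
\[ \|W\|_{K^p_\Th\ra H^q}\simeq\sup_{a\in\DD}\,(1-|a|)\,\|k_a\|_{p'}\Big\|\frac{\psi}{1-\bar a\varphi}\Big\|_{H^q}. \]
\end{corollary}

Finally, the hypothesis $p<q$ cannot be relaxed to $p\le q$ for any $p$.

\begin{example}\label{ex:diag}
For $1<p<\infty$ and $n\ge1$ there are a Blaschke product $\Th$ of degree $2^n$ and a finite measure $\mu$ on $\DD$ such that $[\mu,\Th]_{A_{p,p}}\lesssim1$ and $\|J\|_{K^p_\Th\ra L^p(\mu)}\gtrsim n^{1/p}$.
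\end{example}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

We first prove a testing theorem for dyadic potentials, then collect the facts we need about model spaces, and then combine the two.

\subsection*{Dyadic potentials}
We will repeatedly use the elementary bound
\begin{equation}\label{eqn:box}
|1-\bar zw|\lesssim|I|,\qquad z,w\in S(I).
\end{equation}
If $z\in\cD$, $\zeta\in\TT$ and $z\neq\zeta$, there is an arc $L$ with $z,\zeta\in S(L)$ and $|L|\lesssim|\zeta-z|$. By the one-third trick~\cite{Mei}, $L$ lies in an arc of $\D^0\cup\D^{1/3}$ of comparable length. Hence
\begin{equation}\label{eqn:dyadic}
\frac1{|\zeta-z|}\lesssim\sum_{t\in\{0,1/3\}}\ \sum_{I\in\D^t}\frac{\chi_{S(I)}(z)\chi_I(\zeta)}{|I|}.
\end{equation}

Let $\D$ be either grid. Two boxes $S(I)$, $I\in\D$, are nested or disjoint according as their arcs are. For $I\in\D$ define the outer kernel
\[ \rho_I=\sum_{L\in\D,\ L\supseteq I}|L|^{-1}\chi_{S(L)} . \]
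List the ancestors of $I$ as $I=I_0\subset I_1\subset\dots\subset I_n=\TT$. Put $a_k=a_{I_k}$, $R_0=S(I)$, and $R_k=S(I_k)\setminus S(I_{k-1})$ for $k\ge1$. The sets $R_k$ partition $\cD$. Summing a geometric series as in~\cite{CM}, and then using \eqref{eqn:box}, we get
\begin{equation}\label{eqn:outer}
\rho_I(z)\le\frac2{|I_k|}\lesssim|c_{a_j}(z)|,\qquad z\in R_k,\quad 0\le j\le k .
\end{equation}

\begin{theorem}\label{thm:outer}
Let $\gamma>1$, let $\nu$ be a finite Borel measure on $\cD$, and let $\Pi$ be a Borel measure on $\cD\times\cD$. Suppose that for all $I\in\D$ and all Borel sets $E\subseteq\cD$,
\begin{equation}\label{eqn:test}
\begin{split}
&\int_{E\times(E\cap S(I))}\rho_I(z)\,d\Pi(z,w)\\
&\qquad\qquad+\int_{(E\cap S(I))\times E}\rho_I(w)\,d\Pi(z,w)\le A\,\nu(E)^\gamma .
\end{split}
\end{equation}
Then, with $C_\gamma=(1-2^{1-\gamma})^{-1}$,
\[ \sum_{I\in\D}\frac{\Pi(S(I)\times S(I))}{|I|}\le C_\gamma A\,\nu(\cD)^\gamma . \]
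\end{theorem}

\begin{proof}
It is enough to bound the sum over $\D_N=\{I\in\D:|I|\ge2^{-N}\}$ for each $N$. This sum equals $\int K\,d\Pi$, where
\[ K(z,w)=\sum_{L\in\D_N}|L|^{-1}\chi_{S(L)}(z)\chi_{S(L)}(w). \]
Regard $\D_N$ as a tree in which each arc is joined to its parent. For $P\in\D_N$, let $V(P)$ be $S(P)$ with the boxes of the children of $P$ in $\D_N$ removed. The sets $V(P)$ partition $\cD$. If $z\in V(P)$ and $L\in\D_N$, then $z\in S(L)$ if and only if $L\supseteq P$.

For a connected set $\mathcal T\subseteq\D_N$ let $E_{\mathcal T}=\bigcup_{P\in\mathcal T}V(P)$. We show by induction on the size of $\mathcal T$ that
\begin{equation}\label{eqn:induct}
\int_{E_{\mathcal T}\times E_{\mathcal T}}K\,d\Pi\le C_\gamma A\,\nu(E_{\mathcal T})^\gamma .
\end{equation}
The case $\mathcal T=\D_N$ is the theorem, and the empty case is trivial.

Write $E=E_{\mathcal T}$. Choose $I\in\mathcal T$, minimal under inclusion, such that
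\[ \sum_{P\in\mathcal T,\ P\subseteq I}\nu(V(P))\ge\tfrac12\nu(E). \]
This is possible because the largest arc of $\mathcal T$ has this property. Let $\mathcal T_i$ be the components of $\mathcal T\setminus\{I\}$, and let $E_i=E_{\mathcal T_i}$. Each of them satisfies $\nu(E_i)\le\frac12\nu(E)$. For a component below $I$ this follows from minimality, and for the component of arcs not contained in $I$ it follows from the displayed inequality. By induction,
\[ \sum_i\int_{E_i\times E_i}K\,d\Pi\le C_\gamma A\sum_i\nu(E_i)^\gamma\le2^{1-\gamma}C_\gamma A\,\nu(E)^\gamma . \]

Now let $(z,w)\in E\times E$ lie in none of the sets $E_i\times E_i$, say $z\in V(P)$ and $w\in V(Q)$. Then $I$ is on the path from $P$ to $Q$. Thus $I$ contains one of $P,Q$ and is contained in their smallest common ancestor. If $I\supseteq Q$, then $w\in S(I)$, and an arc of $\D_N$ contains $P\cup Q$ exactly when it contains $P\cup I$. So in this case $K(z,w)=\rho_I(z)$. Symmetrically, if $I\supseteq P$, then $z\in S(I)$ and $K(z,w)=\rho_I(w)$. By \eqref{eqn:test}, these pairs contribute at most $A\nu(E)^\gamma$. Since $2^{1-\gamma}C_\gamma+1=C_\gamma$, we get \eqref{eqn:induct}.
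\end{proof}

\subsection*{Estimates in model spaces}
For $1<s<\infty$ and $h\in H^s$ we have the standard estimates
\begin{equation}\label{eqn:standard}
\|c_a\|_s\simeq(1-|a|)^{-1/s'},\qquad |h(a)|\lesssim(1-|a|)^{-1/s}\|h\|_s .
\end{equation}
Since $\Th$ is inner,
\begin{equation}\label{eqn:modk}
|k_a|=|\Th-\Th(a)|\,|c_a|\qquad m\text{-a.e.\ on }\TT .
\end{equation}
If $f\in K^p_\Th$, then the Cauchy integral of $\overline\Th f$ vanishes in $\DD$. So for every $\lambda\in\mathbb C$,
\begin{equation}\label{eqn:rep}
f(z)=\int_\TT f(\zeta)\,\frac{1-\lambda\overline{\Th(\zeta)}}{1-z\bar\zeta}\,dm(\zeta),\qquad z\in\DD .
\end{equation}
Let $P_+$ be the Riesz projection. The operator $P_\Th=P_+-\Th P_+\overline\Th$ projects $L^p(m)$ onto $K^p_\Th$, its norm is bounded in terms of $p$, and $P_\Th g(a)=\int g\overline{k_a}\,dm$. Therefore
\begin{equation}\label{eqn:eval}
\sup\{|f(a)|:f\in K^p_\Th,\ \|f\|_p\le1\}\simeq\|k_a\|_{p'} .
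\end{equation}

For the rest of this section let $\kappa_I=\|k_{a_I}\|_{p'}$ and $B=\Bpq$. If $z\in S(I)$ and $1-|z|\ge|I|/2$, then by \eqref{eqn:box} and \eqref{eqn:standard},
\begin{equation}\label{eqn:step}
\begin{split}
|\Th(z)-\Th(a_I)|&\le|1-\overline{\Th(a_I)}\Th(z)|\\
&=|1-\bar a_Iz|\,|k_{a_I}(z)|\lesssim|I|^{1/p}\kappa_I .
\end{split}
\end{equation}
Iterating this bound controls the oscillation of $\Th$ with respect to $\mu$.

\begin{lemma}\label{lem:osc}
If $B<\infty$, then $\Th$ has radial limits $\mu$-a.e.\ on $\TT$, and for all $I\in\D$,
\[ \|(\Th-\Th(a_I))\chi_{S(I)}\|_{L^q(\mu)}\lesssim B|I|^{1/p}. \]
\end{lemma}

\begin{proof}
Let
\[ \Omega_I=\sum_{P\in\D,\ P\subseteq I}|P|^{1/p}\kappa_P\chi_{S(P)} . \]
The $2^j$ arcs $P\subseteq I$ of length $2^{-j}|I|$ have disjoint boxes, and $\kappa_P\mu(S(P))^{1/q}\le B$. Since $p<q$,
\[ \|\Omega_I\|_{L^q(\mu)}\le B\sum_{j\ge0}2^{j/q}(2^{-j}|I|)^{1/p}\lesssim B|I|^{1/p}. \]
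It remains to show that $|\Th(z)-\Th(a_I)|\lesssim\Omega_I(z)$ for $\mu$-a.e.\ $z\in S(I)$.

Let $I=P_0\supset P_1\supset\cdots$ be the dyadic subarcs of $I$ whose boxes contain $z$. By \eqref{eqn:step},
\[ |\Th(a_{P_{j+1}})-\Th(a_{P_j})|\lesssim|P_j|^{1/p}\kappa_{P_j}. \]
If $z\in\DD$, there is a last arc $P_l$, and $1-|z|>|P_l|/2$. So \eqref{eqn:step} also bounds $|\Th(z)-\Th(a_{P_l})|$, and we add these estimates. If $z\in\TT$ and $\Omega_I(z)<\infty$, then the sequence $\Th(a_{P_j})$ converges. Moreover, for $|P_j|/2<1-r\le|P_j|$,
\[ |\Th(rz)-\Th(a_{P_j})|\lesssim|P_j|^{1/p}\kappa_{P_j}, \]
and the right side tends to $0$. Hence $\Th$ has a radial limit at $z$ and the same bound holds. Taking $I=\TT$ gives the first assertion.
\end{proof}

The next lemma estimates the two functions that arise in \eqref{eqn:test}. For $I\in\D$ put
\[ G_I(z)=\rho_I(z)\,\|(\Th-\Th(z))\chi_I\|_{p'},\quad
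H_I(z)=\chi_{S(I)}(z)\,\|(\Th-\Th(z))\rho_I\|_{p'} . \]

\begin{lemma}\label{lem:GH}
If $B<\infty$, then for all $I\in\D$,
\[ \|H_I\|_{L^q(\mu)}\lesssim B,\qquad\|G_I\|_{L^{q,\infty}(\mu)}\lesssim B,\qquad\|G_I\|_{L^q(\mu)}\lesssim\Apq . \]
\end{lemma}

\begin{proof}
By \eqref{eqn:outer}, $\rho_I\lesssim|c_{a_I}|$. So by \eqref{eqn:modk} and \eqref{eqn:standard},
\[ H_I(z)\lesssim\big(\kappa_I+|I|^{-1/p}|\Th(z)-\Th(a_I)|\big)\chi_{S(I)}(z). \]
The first estimate now follows from the definition of $B$ and Lemma~\ref{lem:osc}.

For $G_I$ we use the notation of \eqref{eqn:outer} and write $\kappa_k=\kappa_{I_k}$. By that inequality, $G_I\le2G'+2G''$, where
\begin{gather*}
G'=\sum_k\frac{|I|^{1/p'}}{|I_k|}\,|\Th-\Th(a_k)|\,\chi_{R_k},\\
G''=\sum_kv_k\chi_{R_k},\qquad v_k=\frac{\|(\Th-\Th(a_k))\chi_I\|_{p'}}{|I_k|}.
\end{gather*}
Lemma~\ref{lem:osc} gives
\[ \|G'\|_{L^q(\mu)}\lesssim B\sum_k\Big(\frac{|I|}{|I_k|}\Big)^{1/p'}\lesssim B . \]

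On $I$ we have $|I_k|^{-1}\lesssim|c_{a_k}|$, so $v_k\lesssim\kappa_k$ by \eqref{eqn:modk}. Given $\lambda>0$, let $k$ be the largest index with $v_k>\lambda$, if there is one. Then $\{G''>\lambda\}\subseteq S(I_k)$, and
\[ \lambda\,\mu(S(I_k))^{1/q}\lesssim\kappa_k\,\mu(S(I_k))^{1/q}\le B . \]
This proves the second estimate.

For the third, \eqref{eqn:step} gives $|\Th(a_{j-1})-\Th(a_j)|\lesssim|I_j|^{1/p}\kappa_j$. Together with $v_0\lesssim\kappa_0$, this yields
\[ |I_k|v_k\lesssim|I|\kappa_0+|I|^{1/p'}\sum_{j=1}^k|I_j|^{1/p}\kappa_j=\sum_{j=0}^k2^{-j/p'}|I_j|\kappa_j . \]
Since $|I_j|=1-|a_j|$, it follows from \eqref{eqn:outer} that
\[ G''\lesssim\sum_{j=0}^n2^{-j/p'}(1-|a_j|)\,\|k_{a_j}\|_{p'}\,|c_{a_j}| . \]
Hence $\|G''\|_{L^q(\mu)}\lesssim\Apq$. As $B\lesssim\Apq$, the proof is complete.
\end{proof}

\subsection*{Proof of Theorem~\ref{thm:main}}
We start with the upper bounds. We may assume $B<\infty$, so that $\Th$ is defined $\mu$-a.e. We will show that
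\begin{equation}\label{eqn:T}
\|T_\Th\|_{L^p(m)\ra L^{q,\infty}(\mu)}\lesssim B,\qquad\|T_\Th\|_{L^p(m)\ra L^q(\mu)}\lesssim\Apq .
\end{equation}
Fix $f,g\ge0$ with $\|f\|_p=\|g\|_{L^{q'}(\mu)}=1$, and define
\begin{equation}\label{eqn:Pi}
\begin{gathered}
d\Pi(z,\zeta)=|\Th(\zeta)-\Th(z)|\,g(z)f(\zeta)\,d\mu(z)\,dm(\zeta),\\
d\nu=f^p\,dm+g^{q'}d\mu,\qquad\gamma=\frac1p+\frac1{q'} .
\end{gathered}
\end{equation}
Then $\nu(\cD)=2$, and $\gamma>1$ because $p<q$. By H\"older's inequality in $\zeta$, the left side of \eqref{eqn:test} is at most
\begin{equation}\label{eqn:holder}
\nu(E)^{1/p}\int_E(G_I+H_I)\,g\,d\mu .
\end{equation}
By H\"older's inequality in $z$ and Lemma~\ref{lem:GH}, \eqref{eqn:test} holds with $A\lesssim\Apq$. Applying Theorem~\ref{thm:outer} to both grids and using \eqref{eqn:dyadic}, we get $\int g\,T_\Th f\,d\mu\lesssim\Apq$. The second inequality in \eqref{eqn:T} follows by duality.

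For the first, take $g=\mu(F)^{-1/q'}\chi_F$, where $\mu(F)>0$. For $h\ge0$ we have
\[ \int_Ehg\,d\mu\le q'\|h\|_{L^{q,\infty}(\mu)}\Big(\frac{\mu(E\cap F)}{\mu(F)}\Big)^{1/q'}\le q'\|h\|_{L^{q,\infty}(\mu)}\,\nu(E)^{1/q'} . \]
So by \eqref{eqn:holder} and Lemma~\ref{lem:GH}, \eqref{eqn:test} now holds with $A\lesssim B$. Thus $\int_FT_\Th f\,d\mu\lesssim B\mu(F)^{1/q'}$. Taking $F=\{T_\Th f>\lambda\}$ completes the proof of \eqref{eqn:T}.

Now let $f\in K^p_\Th$. For $z\in\DD$, formula \eqref{eqn:rep} with $\lambda=\Th(z)$ gives $|f(z)|\le T_\Th f(z)$. By Lemma~\ref{lem:osc} and \eqref{eqn:T}, at $\mu$-almost every $z\in\TT$ the value $\Th(z)$ exists and $T_\Th f(z)<\infty$. At such a point apply \eqref{eqn:rep} to $f(rz)$, again with $\lambda=\Th(z)$. Since $|\zeta-rz|\ge|\zeta-z|/2$, dominated convergence shows that $f$ has a radial limit at $z$ and that $|f(z)|\le T_\Th f(z)$. Both upper bounds now follow from \eqref{eqn:T}.

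\medskip

To prove the lower bounds, let $X$ be $L^q(\mu)$ or $L^{q,\infty}(\mu)$, and suppose that $J:K^p_\Th\ra X$ is bounded. For $f\in K^p_\Th$ and $a\in\DD$ let
\[ Q_af(z)=\frac{f(z)-f(a)}{z-a}. \]
Then $Q_af\in H^p$, and on $\TT$ we have
\[ \overline\Th\,Q_af=\big(\overline\Th f-f(a)\overline\Th\big)\frac{\bar\zeta}{1-a\bar\zeta}\in\overline{H^p_0}. \]
So $Q_af\in K^p_\Th$. By \eqref{eqn:standard},
\begin{equation}\label{eqn:Qa}
(1-|a|)\|Q_af\|_p\le\|f\|_p+(1-|a|)|f(a)|\,\|c_a\|_p\lesssim\|f\|_p .
\end{equation}
Since $f(a)=f(z)-(z-a)Q_af(z)$ and $|z-a||c_a(z)|\le1$, we have $\mu$-a.e.
\begin{equation}\label{eqn:lower}
(1-|a|)|f(a)|\,|c_a|\le(1-|a|)|c_a|\,|f|+(1-|a|)|Q_af| .
\end{equation}
Here $(1-|a|)|c_a|\le1$. Take norms in $X$, use \eqref{eqn:Qa}, and take the supremum over $\|f\|_p\le1$. By \eqref{eqn:eval},
\[ (1-|a|)\,\|c_a\|_X\|k_a\|_{p'}\lesssim\|J\|_{K^p_\Th\ra X}. \]
For $X=L^q(\mu)$ this is the desired bound. For $X=L^{q,\infty}(\mu)$, take $a=a_I$ and note that $(1-|a|)|c_a|\gtrsim1$ on $S(I)$ by \eqref{eqn:box}. \qed

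\begin{remark}
The proof of the lower bounds uses the embedding only on a dense subspace that is invariant under the operators $Q_a$. By a theorem of Aleksandrov~\cite{Al81}, the functions in $K^p_\Th$ that are continuous on $\cD$ form such a subspace. So Theorem~\ref{thm:main} is unchanged if the embedding is defined on these functions only.
\end{remark}

\section{Estimates involving reproducing kernels}\label{sec:kernel-proofs}

\subsection*{Proof of Theorems~\ref{thm:rkt} and~\ref{thm:Hb}}
Since $|k^b_a|\ge(1-|b(a)|)|c_a|$ and $k^b_a(a)=(1-|b(a)|^2)/(1-|a|^2)$, we have
\begin{equation}\label{eqn:rkt}
(1-|a|)\|c_a\|_{L^q(\mu)}k^b_a(a)^{1/2}\le2\,\frac{\|k^b_a\|_{L^q(\mu)}}{k^b_a(a)^{1/2}} .
\end{equation}
The right side is at most twice the norm of the embedding. When $b=\Th$, this argument also applies to measures on $\cD$, and Theorem~\ref{thm:rkt} follows from Theorem~\ref{thm:main}.

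Let $D(b)$ be the supremum over $a$ of the left side of \eqref{eqn:rkt}. To prove Theorem~\ref{thm:Hb} it remains to show that $\|f\|_{L^q(\mu)}\lesssim D(b)\|f\|_{\mathcal H(b)}$. By monotone convergence we may assume that $\mu$ has compact support in $\DD$. By density we may assume that $f$ is a finite sum $\sum_j\alpha_jk^b_{w_j}$.

By Carath\'eodory's theorem~\cite[Chapter~I]{Gar}, there are finite Blaschke products $\Th_n$ that converge to $b$ locally uniformly. They are non-constant for large $n$. The expression defining $D(\Th_n)$ is at most $C_\mu(1-|a|)^{1/2}$, uniformly in $n$, and it converges locally uniformly in $a$. Hence $D(\Th_n)\ra D(b)$.

The functions $f_n=\sum_j\alpha_jk^{\Th_n}_{w_j}\in K^2_{\Th_n}$ converge to $f$ locally uniformly, and
\[ \|f_n\|_2^2=\sum_{i,j}\bar\alpha_i\alpha_jk^{\Th_n}_{w_j}(w_i)\ra\|f\|^2_{\mathcal H(b)} . \]
By Theorem~\ref{thm:main}, $\|f_n\|_{L^q(\mu)}\lesssim D(\Th_n)\|f_n\|_2$. Now let $n\ra\infty$. \qed

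\subsection*{Construction of Example~\ref{ex:rkt}}
For $j\ge1$ let
\[ d_j=4^{-j},\qquad\eps_j=d_j^{p'},\qquad w_j=(1-\eps_j)e^{id_j}, \]
and let $\Th$ be the Blaschke product with these zeros. For $0\le a\le1$ we have $|1-aw_j|\ge\sin d_j\ge d_j/2$. Also $|1-w_j|\le2d_j$.

We first claim that
\begin{equation}\label{eqn:claim}
|k_w(a)|\lesssim\|k_w\|_p,\qquad w\in\DD,\quad0\le a<1 .
\end{equation}
Expand $1-\overline{\Th(w)}\Th(a)$ as a telescoping sum over the partial products of $\Th$. This gives
\[ |k_w(a)|\le\sum_j\frac{1-|w_j|^2}{|1-\bar w_jw|\,|1-\bar w_ja|}\lesssim\sum_jt_j,\qquad t_j=\frac{d_j^{p'-1}}{|1-\bar w_jw|} . \]
Since $\Th(w_j)=0$, we have $t_j=\eps_j^{1/p}|k_w(w_j)|\lesssim\|k_w\|_p$ by \eqref{eqn:standard}.

Let $\delta=|1-w|$. By the triangle inequality, $t_j\simeq d_j^{p'-2}$ if $d_j\ge4\delta$, and $t_j\simeq d_j^{p'-1}/\delta$ if $d_j\le\delta/4$. At most two indices lie in neither range. Because $p'\ne2$, in each range the $t_j$ are comparable to a geometric progression whose ratio depends only on $p$ and is not $1$. So $\sum_jt_j\lesssim\sup_jt_j$, which proves \eqref{eqn:claim}.

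Next, $\sum_j\eps_j\delta_{w_j}$ is a Carleson measure. Indeed, if $S(I)$ contains only the point $w_j$, then $\eps_j\le|I|$. If it contains several points and $j$ is the smallest index, then their total mass is $\lesssim d_j\lesssim|I|$. By Carleson's theorem,
\[ \|k_a\|_{p'}^{p'}\gtrsim\sum_j\eps_j|k_a(w_j)|^{p'}=\sum_j\frac{\eps_j}{|1-aw_j|^{p'}},\qquad0\le a<1 . \]
As $a\ra1$, each term has a limit that is at least $2^{-p'}$. So we can choose $x_n\in[0,1)$ with $\|k_{x_n}\|_{p'}\ge4^n$.

Let $\mu=\sum_{n\ge1}2^{-nq}\delta_{x_n}$. By \eqref{eqn:claim}, $\|k_w\|_{L^q(\mu)}\lesssim\|k_w\|_p$ for all $w$. But by \eqref{eqn:eval}, $\|J\|_{K^p_\Th\ra L^{q,\infty}(\mu)}\gtrsim2^{-n}4^n$ for every $n$. \qed

\section{Proofs of the remaining results}\label{sec:app-proofs}

\subsection*{Proof of Theorem~\ref{thm:MW}}
The first equivalence is contained in Section~\ref{sec:main}, where we showed that $\|J\|\lesssim\|T_\Th\|\lesssim\Apq\lesssim\|J\|$. By \eqref{eqn:box}, $M_\Th$ and $M^*_\Th$ are dominated pointwise by constant multiples of $T_\Th$ and of its adjoint. So their norms are $\lesssim\|T_\Th\|$.

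For the converse, define $\Pi$, $\nu$ and $\gamma$ by \eqref{eqn:Pi}. The first inequality in \eqref{eqn:outer} shows that the left side of \eqref{eqn:test} is at most
\begin{multline*}
2\int_Eg\,M_\Th(f\chi_E)\,d\mu+2\int_{E\cap\TT}f\,M^*_\Th(g\chi_E)\,dm\\
\le2\big(\|M_\Th\|+\|M^*_\Th\|\big)\nu(E)^\gamma .
\end{multline*}
Theorem~\ref{thm:outer} and \eqref{eqn:dyadic} then give $\|T_\Th\|\lesssim\|M_\Th\|+\|M^*_\Th\|$. \qed

\subsection*{Proof of Theorem~\ref{thm:compact} and Corollary~\ref{cor:comp}}
Let $\tau(a)=(1-|a|)\|c_a\|_{L^q(\mu)}\|k_a\|_{p'}$, and suppose that $\tau(a)\ra0$ as $|a|\ra1$. Let $\mu_r$ be the restriction of $\mu$ to $\{|z|>r\}$. For each $s<1$,
\[ [\mu_r,\Th]_{A_{p,q}}\le\sup_{|a|>s}\tau(a)+C_s\,\mu_r(\DD)^{1/q}. \]
So $[\mu_r,\Th]_{A_{p,q}}\ra0$ as $r\ra1$. By Theorem~\ref{thm:main}, $J$ is the norm limit of the operators $f\mapsto f\chi_{\{|z|\le r\}}$, and these are compact by Montel's theorem.

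Conversely, suppose that $J$ is compact. Choose $f_a$ in the unit ball of $K^p_\Th$ with $|f_a(a)|\gtrsim\|k_a\|_{p'}$. By \eqref{eqn:lower},
\[ \tau(a)\lesssim\|(1-|a|)c_af_a\|_{L^q(\mu)}+\|(1-|a|)Q_af_a\|_{L^q(\mu)} . \]
The functions $f_a$ lie in a compact subset of $L^q(\mu)$, and $(1-|a|)c_a\ra0$ boundedly and pointwise in $\DD$. So the first term tends to $0$. By \eqref{eqn:Qa}, the functions $(1-|a|)Q_af_a$ also lie in a compact subset of $L^q(\mu)$. By \eqref{eqn:standard} they tend to $0$ pointwise in $\DD$. Hence the second term tends to $0$ as well.

For the corollary, apply Theorem~\ref{thm:main} to the image of the measure $|\psi(r\zeta)|^q\,dm(\zeta)$ under the map $\zeta\mapsto\varphi(r\zeta)$. Then take the supremum over $r<1$ on both sides. \qed

\subsection*{Construction of Example~\ref{ex:diag}}
We adapt the Cantor set constructions familiar from two weight theory. Let $\mathcal C_0=\{\TT\}$. To form $\mathcal C_{l+1}$, divide each arc of $\mathcal C_l$ into four equal arcs and keep the first and the third. Then $\mathcal C_l$ consists of $2^l$ arcs of length $4^{-l}$, and
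\begin{equation}\label{eqn:count}
\#\{I\in\mathcal C_l:I\cap L\ne\varnothing\}\lesssim(4^l|L|)^{1/2}\quad\text{for all arcs $L$ with }|L|\ge4^{-l}.
\end{equation}
Put $\eps=4^{-n}$. Let $\Th$ be the Blaschke product with zeros $a_P$, $P\in\mathcal C_n$, with each factor normalized to be positive at the origin. Define
\begin{gather*}
\mu=\eps^{(1-p)/2}\sum_{l=0}^n\sum_{I\in\mathcal C_l}|I|^{(p+1)/2}\delta_{a_I},\\
f=\eps\sum_{P\in\mathcal C_n}c_{a_P},\qquad U=\eps\sum_{P\in\mathcal C_n}|c_{a_P}| .
\end{gather*}
Then $f\in K^p_\Th$ and $|f|\le U$. Each factor of $\Th$ differs from $1$ by at most $2\eps|c_{a_P}|$, so $|\Th-1|\le2U$.

For $\zeta\in\TT$ let $d(\zeta)$ be $\eps$ plus the distance from $\zeta$ to the union of the arcs in $\mathcal C_n$. Grouping these arcs by their distance from $\zeta$ and using \eqref{eqn:count}, we get
\[ U(\zeta)\lesssim\eps\sum_{i\ge0}\frac{(2^id(\zeta)/\eps)^{1/2}}{2^id(\zeta)}\lesssim\Big(\frac{\eps}{d(\zeta)}\Big)^{1/2}\le1 . \]
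If $\eps\le\delta\le|L|$, then \eqref{eqn:count} with $4^{-l}\simeq\delta$ shows that the set $\{\zeta\in L:d(\zeta)\le\delta\}$ has measure $\lesssim(\delta|L|)^{1/2}$. Summing over dyadic values of $\delta$ gives, for each $s>1$,
\begin{equation}\label{eqn:U}
\int_LU^s\,dm\lesssim(\eps|L|)^{1/2}.
\end{equation}
When $|L|<\eps$ this also holds, since $U\lesssim1$. Again by \eqref{eqn:count}, for all arcs $L$,
\begin{equation}\label{eqn:mu}
\mu(S(L))\lesssim\eps^{(1-p)/2}|L|^{(p+1)/2}.
\end{equation}

If a measure $\eta$ satisfies $\eta(S(L))\le C|L|^\beta$ for all $L$, and $0<\beta<s$, then summing over dyadic annuli gives $\int|c_a|^s\,d\eta\lesssim C(1-|a|)^{\beta-s}$. By \eqref{eqn:eval} and \eqref{eqn:rep} with $\lambda=1$, we have $\|k_a\|_{p'}\lesssim\|Uc_a\|_{p'}$. So \eqref{eqn:U} and \eqref{eqn:mu} yield
\[ \|k_a\|_{p'}\lesssim\frac{(\eps(1-|a|))^{1/(2p')}}{1-|a|},\qquad\|c_a\|_{L^p(\mu)}\lesssim(\eps(1-|a|))^{-1/(2p')} . \]
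Therefore $[\mu,\Th]_{A_{p,p}}\lesssim1$.

On the other hand, $\|f\|_p^p\lesssim\eps^{1/2}$ by \eqref{eqn:U}. For $|u|<1$ we have $\operatorname{Re}(1-u)^{-1}\ge(1-|u|)|1-u|^{-2}$. So every term of $f(a_I)$ has positive real part, and by \eqref{eqn:box} the real part is $\gtrsim\eps/|I|$ when $P\subseteq I$. For $I\in\mathcal C_l$, $l\le n$, there are $(|I|/\eps)^{1/2}$ such arcs $P$. Hence $|f(a_I)|\gtrsim(\eps/|I|)^{1/2}$, and
\[ \int|f|^p\,d\mu\gtrsim\eps^{1/2}\sum_{l=0}^n\sum_{I\in\mathcal C_l}|I|^{1/2}=(n+1)\eps^{1/2}\gtrsim n\|f\|_p^p . \]
This completes the construction. \qed

\end{document}
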